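\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\PP}{\mathrm{PP}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\e}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\M}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\newcommand{\dist}{\operatorname{dist}}
\DeclareMathOperator*{\wlim}{w-lim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Proper proximality from cohomology,\\ and groups of every PP-complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Osin, Toyosawa, and Yang proved that countable acylindrically hyperbolic groups are properly proximal, and stratified proper proximality by an infinite hierarchy of conditions $\PP(n)$. We strengthen both results. First, a countable group is properly proximal whenever it has non-zero second bounded cohomology with mixing unitary coefficients, or positive first $\ell^2$-Betti number. For exact groups, bounded cohomology of any degree can be used. Second, the hierarchy is strict at every level: for each $k\ge3$, we exhibit a finitely presented subgroup of $\SL_{k+3}(\ZZ)$ whose PP-complexity is exactly $\lceil k/2\rceil+2$.
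\end{abstract}

\section{Introduction}

Properly proximal groups were defined by Boutonnet, Ioana, and Peterson \cite{BIP}, who showed that their group measure space factors have at most one weakly compact Cartan subalgebra up to unitary conjugacy. Many forms of negative curvature are now known to imply proper proximality. The most recent advance is due to Osin, Toyosawa, and Yang \cite{OTY}, who established it for all countable acylindrically hyperbolic groups by means of the following notion.

\begin{defn}[\cite{OTY}]
Let $G$ be a group. A pair $A\subseteq B$ of subsets of $G$ is \emph{admissible} if $As\setminus B$ is finite for each $s\in G$. Elements $g_1,\ldots,g_n\in G$ \emph{witness $\PP(n)$} if, for some admissible pairs $A_i\subseteq B_i$,
\begin{equation}\label{Eq:PP}
\sum_{i=1}^n\big(\one_{B_i}(x)+\one_{G\setminus g_iA_i}(x)\big)\le n-1\qquad\forall\,x\in G.
\end{equation}
If such elements exist, $G$ \emph{satisfies $\PP(n)$}. The least such $n$ is the \emph{PP-complexity} of $G$.
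\end{defn}

By \cite[Theorems 1.3--1.5]{OTY}, a countable group is properly proximal exactly when it satisfies some $\PP(n)$, acylindrically hyperbolic groups satisfy $\PP(2)$, and the PP-complexity of properly proximal groups is unbounded. This paper addresses two questions suggested by these results: whether hyperbolic geometry can be replaced by its cohomological consequences, and which values the PP-complexity takes.

Recall that a unitary representation $\pi$ of $G$ on a Hilbert space $\HH$ is \emph{mixing} if $\pi(x)\to0$ weakly as $x\to\infty$. It is \emph{non-amenable} if no state on $B(\HH)$ is invariant under conjugation by $\pi(G)$ \cite{Bek}. The regular representation of a non-amenable group has both properties.

\begin{thm}\label{Thm:coh}
Let $\pi$ be a mixing unitary representation of a countable group $G$. Each of the following conditions implies that $G$ is properly proximal.
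\begin{enumerate}
\item[(a)] $H^2_b(G,\pi)\ne0$.
\item[(b)] $H^1(G,\pi)\ne0$ and $\pi$ is non-amenable.
\item[(c)] $H^n_b(G,\pi)\ne0$ for some $n\ge 2$ and $G$ is exact.
\end{enumerate}
\end{thm}

The groups satisfying (a) for some mixing $\pi$ form the class $\mathcal C$ of Monod and Shalom \cite{MS}. It contains all countable acylindrically hyperbolic groups \cite{Ham,HO,Osi16}, so we obtain a new proof of their proper proximality.

\begin{cor}\label{Cor:coh}
The following countable groups are properly proximal:
\begin{enumerate}
\item[(a)] groups in the class $\mathcal C$;
\item[(b)] groups with positive first $\ell^2$-Betti number;
\item[(c)] groups with an unbounded quasi-cocycle into a mixing, non-amenable unitary representation.
\end{enumerate}
\end{cor}

Part (b) was proved for exact groups by Ding \cite{Din}, using deformation/rigidity theory. The closest predecessors of (c) are \cite[Example 4.8]{BIP}, which treats proper cocycles, and the work of Chifan, Sinclair, and Udrea \cite{CSU}, which uses quasi-cocycles to rule out inner amenability. The conclusion of Theorem \ref{Thm:coh} cannot be upgraded to $\PP(2)$. Indeed, there are finitely generated torsion groups with positive first $\ell^2$-Betti number \cite{Osi09}, while finitely generated $\PP(2)$-groups contain non-cyclic free subgroups \cite[Theorem 1.4]{OTY}. We do not know whether exactness is needed in Theorem \ref{Thm:coh} (c).

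We turn to the second question. The only values of the PP-complexity realized in \cite{OTY} are $2$ and $3$, and the authors note that they have no explicit example of complexity $n>3$. Their groups of large complexity are built from wreath products over Golod--Shafarevich torsion groups, and only a lower bound on the complexity is obtained. We show that all remaining values occur among groups of integer matrices. Let
$$
G_k=\left\{\left.\begin{pmatrix}M&T&w\\0&I_k&v\\0&0&1\end{pmatrix}\ \right|\ M\in\SL_2(\ZZ),\ T\in\mathrm{Mat}_{2\times k}(\ZZ),\ w\in\ZZ^2,\ v\in\ZZ^k\right\}.
$$

\begin{thm}\label{Thm:Gk}
For every $k\ge3$, the group $G_k$ and all its finite index subgroups have PP-complexity $\lceil k/2\rceil+2$.
\end{thm}

The group $G_k$ is a semidirect product of a finitely generated torsion-free nilpotent group and $\SL_2(\ZZ)$. Hence it is finitely presented, and the preimage of a free subgroup of finite index in $\SL_2(\ZZ)$ has a finite classifying space. Since $F_2$ and $F_2\times F_2$ have complexity $2$ and $3$ \cite[Example 1.2 and Proposition 4.1]{OTY}, we obtain the full range of values.

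\begin{cor}
Every integer $n\ge2$ is the PP-complexity of a group that is linear over $\ZZ$ and has a finite classifying space. In particular, $\PP(n+1)$ is strictly weaker than $\PP(n)$ for every $n\ge 2$.
\end{cor}

Both theorems are proved by constructing right-invariant Borel functions on the Stone--\v Cech boundary of the group. Section 2 explains how to convert such functions into admissible pairs without increasing their number. Theorem \ref{Thm:coh} and Corollary \ref{Cor:coh} are proved in Section 3, and Theorem \ref{Thm:Gk} in Section 4. The last two sections are independent of each other.

\section{Borel functions and $\PP(n)$-groups}

Throughout, countable groups are infinite and Hilbert spaces are separable. (The latter is no restriction, as a cocycle on a countable group takes values in a separable subrepresentation.)

For a countable group $G$, let $\Delta=\beta G\setminus G$. Left and right multiplication extend to $\Delta$. They give commuting actions $(\lambda_gf)(\omega)=f(g^{-1}\omega)$ and $(\rho_sf)(\omega)=f(\omega s)$ on $C(\Delta)=\ell^\infty(G)/c_0(G)$; we use the same notation for functions on $G$. A superscript $\rho$ indicates the $\rho$-fixed elements. By \cite[Theorem 4.3]{BIP}, $G$ is properly proximal if and only if $C(\Delta)^\rho$ has no $\lambda$-invariant state. As in \cite{OTY}, we write $\mathcal R_0(G)$ for the preimage of $C(\Delta)^\rho$ in $\ell^\infty(G)$.

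Let $\M=C(\Delta)^{**}$ be the dual of the space of Radon measures on $\Delta$. It is a commutative von Neumann algebra, to which each $\lambda_g$ and $\rho_s$ extends weak$^*$-continuously. Integration embeds the bounded Borel functions on $\Delta$ into $\M$. This embedding is unital, positive, isometric, and equivariant for both actions.

\paragraph{2.1. From the bidual to the group.}
The next lemma is a quantitative form of the bidual characterization of proper proximality in \cite[Theorem 4.3]{BIP}, a result credited there to Ozawa.

\begin{lem}\label{Lem:approx}
Fix $g_1,\ldots,g_n\in G$ and $\alpha,\beta>0$, and write $\Lambda f=\sum_{i=1}^n(\alpha f_i-\beta\lambda_{g_i}f_i)$ for an $n$-tuple $f=(f_i)$. Suppose that $f_i\in\M^\rho$, $0\le f_i\le1$, and $\Lambda f\le c$ for some $c\in\RR$. Then, for every $\e>0$, there are $u_i\in\mathcal R_0(G)$ such that $0\le u_i\le1$ and $\Lambda u\le c+\e$ everywhere on $G$.
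\end{lem}

\begin{proof}
Fix a proper, symmetric, subadditive length function $|\cdot|$ on $G$. Given $j\ge1$, consider all tuples
$$
\Big(\Lambda v+h-c,\ (\rho_sv_i-v_i)_{i\le n,\ |s|\le j}\Big),\qquad v_i,h\in C(\Delta),\quad 0\le v_i\le1,\quad h\ge0.
$$
They form a convex subset of a finite power of $C(\Delta)$. By the Kaplansky density theorem, some net of such pairs $(v,h)$ converges weak$^*$ to $(f,c-\Lambda f)$. Hence $0$ lies in the weak closure of our convex set, and therefore in its norm closure. Lifting a suitable $v$ to $G$, we obtain functions $u_i^j\colon G\to[0,1]$ and a finite set $E_j\subseteq G$ such that
\begin{equation}\label{Eq:uj}
\Lambda u^j(x)<c+\e/2,\qquad |u^j_i(xs)-u_i^j(x)|<1/j\qquad\text{for } x\notin E_j,\ |s|\le j.
\end{equation}
We also fix $\omega_0\in\Delta$ and let $u_i^0(x)$ be the value of $f_i$ on the Dirac measure at $x\omega_0$. Then $0\le u_i^0\le1$ and $\Lambda u^0\le c$ on all of $G$.

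Let $D>0$. Choose $0<r_0<r_1<\cdots$ so that $r_j-r_{j-1}\ge jD$ and $|x|\le r_{j-1}$ for $x\in E_j$. Let $\psi_j\colon[0,\infty)\to[0,1]$, $j\ge0$, be constant on $[0,r_0]$, affine on each $[r_{l-1},r_l]$, and satisfy $\psi_j(r_l)=\delta_{jl}$. These functions sum to $1$. The map $r\mapsto(\psi_j(r))_j\in\ell^1$ is $2/D$-Lipschitz, and it is $2/(lD)$-Lipschitz on $[r_{l-1},\infty)$. Set
$$
u_i(x)=\sum_{j\ge0}\psi_j(|x|)\,u_i^j(x).
$$
If $j\ge1$ and $\psi_j(|x|)>0$, then $x\notin E_j$. Moreover, the indices $j$ with $\psi_j(|x|)>0$ tend to infinity with $x$. Thus (\ref{Eq:uj}) and the Lipschitz bounds give $u_i(xs)-u_i(x)\to0$ as $x\to\infty$ for every $s$, as well as
$$
\Lambda u(x)\le\sum_j\psi_j(|x|)\,\Lambda u^j(x)+\frac{2\beta}{D}\sum_i|g_i|\le c+\frac\e2+\frac{2\beta}{D}\sum_i|g_i|.
$$
It remains to take $D$ large.
\end{proof}

\begin{cor}[\cite{BIP}]\label{Cor:state}
If a countable group is not properly proximal, then $\M^\rho$ has a $\lambda$-invariant state.
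\end{cor}

\begin{proof}
If there is no such state, the Hahn--Banach theorem provides $g_i\in G$ and self-adjoint $f_i\in\M^\rho$ with $\sum_i(f_i-\lambda_{g_i}f_i)\le c<0$. Adding constants and rescaling, we may assume $0\le f_i\le1$. Lemma \ref{Lem:approx} gives $u_i\in\mathcal R_0(G)$ with $\sum_i(u_i-\lambda_{g_i}u_i)\le c/2<0$. Hence $C(\Delta)^\rho$ has no invariant state either.
\end{proof}

\paragraph{2.2. A criterion for $\PP(n)$.}
Inequality (\ref{Eq:PP}) concerns sets and is not preserved by averaging. We therefore deduce it from a convex condition. The freedom to choose the parameter $t$ will be essential in Section 4.

\begin{prop}\label{Prop:crit}
Let $G$ be a countable group, $g_1,\ldots,g_n\in G$, and $0<t<n$. Suppose that there are right-invariant Borel functions $f_i\colon\Delta\to[0,1]$ such that
\begin{equation}\label{Eq:crit}
\sup_\omega\ \sum_{i=1}^n\left(\frac{f_i(\omega)}{n-t}+\frac{1-f_i(g_i^{-1}\omega)}{t}\right)<1.
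\end{equation}
Then $g_1,\ldots,g_n$ witness $\PP(n)$.
\end{prop}

\begin{proof}
By Lemma \ref{Lem:approx}, there are $\kappa\in(0,1)$ and $[0,1]$-valued $u_i\in\mathcal R_0(G)$ such that
$$
\sum_{i=1}^n\left(\frac{u_i(x)}{n-t}+\frac{1-u_i(g_i^{-1}x)}{t}\right)\le\kappa\qquad\forall\,x\in G.
$$
Let $A_i=\{u_i\ge(n-t)/n\}$ and $B_i=\{u_i>\kappa(n-t)/n\}$. The pair $A_i\subseteq B_i$ is admissible because $u_i\in\mathcal R_0(G)$ and the two thresholds differ. If $x\in B_i$, then $u_i(x)/(n-t)>\kappa/n$. If $x\notin g_iA_i$, then $(1-u_i(g_i^{-1}x))/t>1/n>\kappa/n$. At most $n-1$ of the $2n$ non-negative terms above can exceed $\kappa/n$, which gives (\ref{Eq:PP}).
\end{proof}

\section{Proper proximality and cohomology}

We prove Theorem \ref{Thm:coh} by contraposition. In Sections 3.1--3.3, $G$ is a countable group that is not properly proximal, $m$ is a $\lambda$-invariant state on $\M^\rho$ given by Corollary \ref{Cor:state}, and $\pi$ is a mixing unitary representation of $G$ on $\HH$.

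Recall that $H_b^*(G,\pi)$ is the cohomology of the complex of bounded equivariant maps $c\colon G^{n+1}\to\HH$, with
$$
dc(g_0,\ldots,g_{n+1})=\sum_i(-1)^ic(g_0,\ldots,\widehat{g_i},\ldots,g_{n+1}).
$$
To find a primitive of a cocycle, we would like to send its last argument to a point of $\Delta$ and average by $m$. The resulting function on $\Delta$ need not be right-invariant, but mixing will allow us to correct it by a coboundary.

\paragraph{3.1. Cocycles for the right action.}
Let $V$ be the Banach space of bounded conjugate-linear maps $\HH\to\M$. It carries two commuting isometric actions of $G$:
$$
(g\cdot v)(\eta)=\lambda_g\big(v(\pi(g)^{-1}\eta)\big),\qquad(\rho_sv)(\eta)=\rho_s\big(v(\eta)\big).
$$
We identify a bounded Borel map $v\colon\Delta\to\HH$ with the element $\eta\mapsto\langle v(\cdot),\eta\rangle$ of $V$. Then $(g\cdot v)(\omega)=\pi(g)v(g^{-1}\omega)$ and $(\rho_sv)(\omega)=v(\omega s)$. Weakly continuous maps are Borel, since $\HH$ is separable. The formula $\langle\widetilde m(v),\eta\rangle=m(v(\eta))$ defines a bounded linear map $\widetilde m\colon V^\rho\to\HH$. It sends each constant map to its value and satisfies $\widetilde m(g\cdot v)=\pi(g)\widetilde m(v)$.

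The following lemma combines two standard devices, circumcenters and averaging over an amenable action (cf.\ \cite{BM}).

\begin{lem}\label{Lem:prim}
Let $q\ge1$ and let $z\colon G^{q+1}\to V$ be a bounded $\rho$-equivariant map with $dz=0$. Assume that either
\begin{enumerate}
\item[(a)] $q=1$ and the values of $z$ are weakly continuous maps $\Delta\to\HH$, or
\item[(b)] $G$ is exact.
\end{enumerate}
Then $z=db$ for a $\rho$-equivariant map $b\colon G^q\to V$ with $\|b\|_\infty\le\|z\|_\infty$.
\end{lem}

\begin{proof}
(a) Let $b(h_0)(\omega)$ be the circumcenter of the bounded set $\{z(h,h_0)(\omega)\mid h\in G\}\subseteq\HH$. It lies in the closed convex hull of this set, which gives the norm bound. Equivariance follows from $z(sh,sh_0)(\omega)=z(h,h_0)(\omega s)$. Since $z(h,h_1)=z(h,h_0)+z(h_0,h_1)$, the sets associated with $h_0$ and $h_1$ differ by a translation, and $b(h_1)-b(h_0)=z(h_0,h_1)$.

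To see that $b(h_0)$ is Borel, fix a dense sequence $(y_j)$ in $\HH$. The functions $r_j(\omega)=\sup_h\|z(h,h_0)(\omega)-y_j\|$ are Borel. Let $j_l(\omega)$ be the first index $j$ with $r_j(\omega)<\inf_ir_i(\omega)+1/l$. By the parallelogram law, $y_{j_l(\omega)}\to b(h_0)(\omega)$ as $l\to\infty$.

(b) The translation action of an exact group on $\beta G$ is topologically amenable \cite[Section 4.3 and Theorem 5.1.7]{BO}. Applying this to right translations and restricting to $\Delta$, we obtain, for each $j\ge1$, non-negative functions $p_j^h\in C(\Delta)$, $h\in G$, all but finitely many of them zero, such that
$$
\sum_hp_j^h=1\qquad\text{and}\qquad\lim_{j\to\infty}\Big\|\sum_h|\rho_sp_j^h-p_j^{sh}|\Big\|=0\quad\forall\,s\in G.
$$
Put $b_j(h_1,\ldots,h_q)=\sum_hp_j^h\,z(h,h_1,\ldots,h_q)$, using multiplication in $\M$. Then $\|b_j\|_\infty\le\|z\|_\infty$, and $dz=0$ gives $db_j=z$. The displayed limit shows that $\|\rho_sb_j(h_1,\ldots,h_q)-b_j(sh_1,\ldots,sh_q)\|\to0$. We let $b$ be the pointwise weak$^*$ limit of $b_j$ along a free ultrafilter.
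\end{proof}

\paragraph{3.2. Proof of Theorem \ref{Thm:coh} (a) and (c).}
Let $n\ge2$, and assume that $n=2$ or $G$ is exact. Given a bounded equivariant cocycle $c\colon G^{n+1}\to\HH$, we will construct a bounded equivariant primitive.

For $p,q\ge0$, let $C^{p,q}$ consist of the bounded maps $G^{p+1}\times G^{q+1}\to V$ that are equivariant for the action $g\cdot v$ in the first group of variables and $\rho$-equivariant in the second. Let $d'$ and $d''$ be the differentials in the first and second group of variables; they commute. For $p+q=n-1$, define $c_p\in C^{p,q}$ by the weak limit
$$
c_p(g_0,\ldots,g_p;h_0,\ldots,h_q)(\omega)=\wlim_{x\to\omega}\,c(g_0,\ldots,g_p,xh_0,\ldots,xh_q).
$$
The values of $c_p$ are weakly continuous maps. Since $\pi$ is mixing,
$$
c(xh_0,\ldots,xh_n)=\pi(x)c(h_0,\ldots,h_n)\to0\quad\text{weakly as }x\to\infty.
$$
Evaluating $dc=0$ at $(g_0,\ldots,g_p,xh_0,\ldots,xh_{n-p})$ for $p=0,\ldots,n$ and passing to the limit, we therefore obtain
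\begin{equation}\label{Eq:stair}
d''c_0=0,\qquad d''c_p=(-1)^pd'c_{p-1}\quad(1\le p\le n-1),\qquad d'c_{n-1}=(-1)^nc.
\end{equation}
In the last equation, the values of $c$ are viewed as constant maps on $\Delta$.

We construct $e_p\in C^{p,n-1-p}$ for $0\le p\le n-1$ such that
$$
d''e_p=0\qquad\text{and}\qquad d'e_p=d'c_p,
$$
starting with $e_0=c_0$. Suppose that $e_p$ is given and $p\le n-2$. Lemma \ref{Lem:prim} applies to each of the maps $e_p(1,g_1,\ldots,g_p;\,\cdot\,)$: either $G$ is exact, or $n=2$, in which case $p=0$ and assumption (a) of the lemma holds. Extending the resulting primitives equivariantly in the first group of variables, we obtain $b_p\in C^{p,n-2-p}$ with $d''b_p=e_p$. Set $e_{p+1}=c_{p+1}+(-1)^pd'b_p$. Then $d'e_{p+1}=d'c_{p+1}$, and (\ref{Eq:stair}) gives
$$
d''e_{p+1}=(-1)^{p+1}d'c_p+(-1)^pd'e_p=0.
$$

Since $d''e_{n-1}=0$, the map $e_{n-1}\in C^{n-1,0}$ does not depend on $h_0$ and hence takes values in $V^\rho$. Thus $a=(-1)^n\,\widetilde m\circ e_{n-1}$ is a well-defined bounded equivariant map $G^n\to\HH$. By (\ref{Eq:stair}), $da=c$. This shows that $H^n_b(G,\pi)=0$.\qed

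\paragraph{3.3. Proof of Theorem \ref{Thm:coh} (b).}
Suppose that $H^1(G,\pi)\ne0$. We will show that $\pi$ is amenable. As bounded $1$-cocycles are coboundaries, there is an unbounded map $b\colon G\to\HH$ with $b(gh)=b(g)+\pi(g)b(h)$. In particular,
\begin{equation}\label{Eq:coc}
b(gxs)=b(g)+\pi(g)b(x)+\pi(gx)b(s).
\end{equation}
For $T\in B(\HH)$ and $y\ne0$, write $T^g=\pi(g)^{-1}T\pi(g)$ and $\phi_y(T)=\langle Ty,y\rangle/\|y\|^2$. We have
\begin{equation}\label{Eq:phi}
\phi_{\pi(g)y}(T)=\phi_y(T^g),\qquad\|\phi_y-\phi_{y'}\|\le4\|y-y'\|/\|y\|.
\end{equation}
For a right-invariant Borel set $Z\subseteq\Delta$, we abbreviate $m(\one_Z)$ to $m(Z)$.

The set $\Delta_\infty=\{\omega\in\Delta\mid\lim_{x\to\omega}\|b(x)\|=\infty\}$ is closed, and it is invariant on both sides by (\ref{Eq:coc}). On this set we argue as in \cite[Section 3.3]{BIP}. Let $F_T(\omega)=\lim_{x\to\omega}\phi_{b(x)}(T)$ for $\omega\in\Delta_\infty$, and $F_T=0$ elsewhere. By (\ref{Eq:coc}) and (\ref{Eq:phi}), $F_T(g\omega s)=F_{T^g}(\omega)$. If $m(\Delta_\infty)>0$, then $T\mapsto m(F_T)/m(\Delta_\infty)$ is a conjugation-invariant state, and we are done.

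Assume now that $\Delta_0=\Delta\setminus\Delta_\infty$ satisfies $m(\Delta_0)=1$. Define a Borel map $\xi\colon\Delta_0\to\HH$ by $\xi(\omega)=\wlim_{x\to\omega}b(x)$. The last term of (\ref{Eq:coc}) tends weakly to $0$ by mixing, so
$$
\xi(g\omega s)=b(g)+\pi(g)\xi(\omega).
$$
For $R\ge0$, the set $Z_R=\{\omega\in\Delta_0\mid\|\xi(\omega)\|\le R\}$ is right-invariant, and $gZ_R$ is the $\xi$-preimage of the closed ball of radius $R$ about $b(g)$. Since $b$ is unbounded, $Z_R$ has infinitely many pairwise disjoint left translates. Therefore $m(Z_R)=0$.

Let $F'_T(\omega)=\phi_{\xi(\omega)}(T)$ for $\omega\in\Delta_0\setminus Z_0$, and $F'_T=0$ elsewhere. These functions are right-invariant and Borel, and $T\mapsto m(F'_T)$ is a state. If $R>\|b(g)\|$, then (\ref{Eq:phi}) gives
$$
|F'_T(g\omega)-F'_{T^g}(\omega)|\le4\|T\|\,\|b(g)\|/R\qquad\forall\,\omega\in\Delta_0\setminus Z_R.
$$
Since $m(\Delta_0\setminus Z_R)=1$ for every $R$ and $m$ is $\lambda$-invariant, we conclude that $m(F'_T)=m(F'_{T^g})$. Thus $\pi$ is amenable.\qed

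\paragraph{3.4. Proof of Corollary \ref{Cor:coh}.}
Part (a) restates Theorem \ref{Thm:coh} (a). A group with positive first $\ell^2$-Betti number is non-amenable and has $H^1(G,\ell^2(G))\ne0$ \cite[Section 2]{PT}, so (b) follows from Theorem \ref{Thm:coh} (b). Finally, let $q\colon G\to\HH$ be an unbounded quasi-cocycle. By definition, $q(g)+\pi(g)q(h)-q(gh)$ is bounded, so it defines a class in $H_b^2(G,\pi)$. If this class is non-zero, Theorem \ref{Thm:coh} (a) applies. Otherwise $q$ is at bounded distance from a cocycle, necessarily unbounded, and Theorem \ref{Thm:coh} (b) applies.\qed

\section{Groups of prescribed PP-complexity}

We fix $k\ge3$ and a finite index subgroup $H\le G_k$. An element $x\in G_k$ with blocks $M,T,w,v$ preserves the span $\RR^{k+2}=\RR^2\oplus\RR^k$ of the first $k+2$ basis vectors, and acts on it by the matrix $\bar x=\left(\begin{smallmatrix}M&T\\0&I_k\end{smallmatrix}\right)$. For $y\in\ZZ^{k+2}$, let $\tau_y\in G_k$ be the element with $M=I_2$, $T=0$, and $(w,v)=y$. These elements commute with each other, and $x\tau_yx^{-1}=\tau_{\bar xy}$. Note also that $x\mapsto v$ is a homomorphism $G_k\to\ZZ^k$.

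\paragraph{4.1. The lower bound.}
In \cite{OTY}, following the treatment of Tarski numbers in \cite{EGS}, the complexity is bounded from below by making all subgroups with few generators finite. We use their centralizers instead. Part (b) of the next lemma is what makes the resulting bound sharp.

\begin{lem}\label{Lem:cent}
Suppose that $g_1,\ldots,g_n$ witness $\PP(n)$ in a group $G$.
\begin{enumerate}
\item[(a)] The centralizer of $\{g_1,\ldots,g_n\}$ is finite.
\item[(b)] If $z\in G$ commutes with $g_1,\ldots,g_{n-1}$ and with $g_nzg_n^{-1}$, then $\varphi(z)=0$ for every homomorphism $\varphi\colon G\to\RR$.
\end{enumerate}
\end{lem}

\begin{proof}
We treat $g_1^{\pm1},\ldots,g_n^{\pm1}$ as $2n$ distinct letters and set
$$
A_{g_i}=A_i,\qquad B_{g_i}=B_i,\qquad A_{g_i^{-1}}=G\setminus g_iB_i,\qquad B_{g_i^{-1}}=G\setminus g_iA_i.
$$
For every letter $a$, the pair $A_a\subseteq B_a$ is admissible and
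\begin{equation}\label{Eq:flip}
x\notin B_a\iff ax\in A_{a^{-1}}.
\end{equation}
By (\ref{Eq:PP}), no element belongs to $n$ of the sets $B_a$. If $x$ commutes with $a$ and lies outside $B_a\cup B_{a^{-1}}$, then (\ref{Eq:flip}) places $x$ in the finite set $A_{a^{-1}}a^{-1}\setminus B_{a^{-1}}$. This proves (a).

To prove (b), suppose that $\varphi(z)=1$. Fix an integer $C\ge\max_i|\varphi(g_i)|$ and let $s=(z^{-1}g_nzg_n^{-1})^{C+1}$, so that $\varphi(s)=0$. Let $S$ consist of $s$ and all products of at most two letters. By admissibility, there is a finite set $E$ such that $(A_a\setminus E)S\subseteq B_a$ for every letter $a$. Choose an integer $N\ge1$ such that $\varphi<N-2C$ on $E$, and put
$$
x_j=z^{(C+1)N}s^j\quad(0\le j\le N),\qquad x_{N+1}=x_Ng_n.
$$
As $z$ commutes with $g_nzg_n^{-1}$, we have $x_N=g_nx_0g_n^{-1}$, and hence $x_{N+1}=g_nx_0$. If $j\le N$ and $u$ is a word of length at most $N+2$, then $\varphi(ux_j)\ge N-2C$. For such $j$ and $u$, we thus have
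\begin{equation}\label{Eq:move}
ux_j\in A_a\ \Longrightarrow\ ux_jS\subseteq B_a.
\end{equation}

Let $i<n$. If $x_0\notin B_{g_i}$, then (\ref{Eq:flip}) and (\ref{Eq:move}) give $x_0=(g_ix_0)g_i^{-1}\in B_{g_i^{-1}}$. Therefore we can choose a set $P$ consisting of one letter from each pair $g_i^{\pm1}$, $i<n$, so that $x_0\in B_a$ for all $a\in P$. Let
$$
Y=\bigcap_{a\in P}A_a\ \subseteq\ Z=\bigcap_{a\in P}B_a.
$$
Since $|P|=n-1$, the set $Z$ is disjoint from $B_b$ for every letter $b\notin P$. In particular, if $a\in P$ and $ax\in Z$, then $ax\notin B_{a^{-1}}$, and so $x\in A_a$ by (\ref{Eq:flip}). Write $P_r$ for the set of products of at most $r$ letters from $P$, including the empty product. We have shown that
\begin{equation}\label{Eq:rigid}
P_{r+1}x\subseteq Z\ \Longrightarrow\ P_rx\subseteq Y.
\end{equation}

We claim that $P_{N+1}x_0\subseteq Y$. Let $a,b\in P$. Since $x_0\notin B_{b^{-1}}$, we have $b^{-1}x_0\in A_b$, and (\ref{Eq:move}) gives $ax_0=(b^{-1}x_0)ba\in B_b$. Hence $P_1x_0\subseteq Z$, and so $P_0x_0\subseteq Y$. If $P_rx_0\subseteq Y$ for some $r\le N$, then $P_{r+2}x_0=P_rx_0P_2\subseteq Z$ by (\ref{Eq:move}), and $P_{r+1}x_0\subseteq Y$ by (\ref{Eq:rigid}). The claim follows by induction.

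Next, $x_{j+1}\in x_jS$ for $0\le j\le N$. By (\ref{Eq:move}) and (\ref{Eq:rigid}), $P_{N+1-j}x_j\subseteq Y$ implies $P_{N-j}x_{j+1}\subseteq Y$. Starting from the claim, we arrive at $g_nx_0=x_{N+1}\in Y\subseteq Z$. However, $x_0\in Z$ implies $x_0\notin B_{g_n}$, so $g_nx_0\in B_{g_n^{-1}}$ by (\ref{Eq:flip}). This contradicts $Z\cap B_{g_n^{-1}}=\emptyset$.
\end{proof}

\begin{prop}\label{Prop:low}
The group $H$ does not satisfy $\PP(n)$ for $n\le\lceil k/2\rceil+1$.
\end{prop}

\begin{proof}
Adding the pair $\emptyset\subseteq\emptyset$ shows that $\PP(n)$ implies $\PP(n+1)$. We may thus assume $n=\lceil k/2\rceil+1\ge3$. Suppose that $g_1,\ldots,g_n$ witness $\PP(n)$ in $H$. Each matrix $\bar g_i-I$ has rank at most $2$, and $2(n-1)<k+2$. Hence, for every $j$, there is a non-zero $y_j\in\ZZ^{k+2}$ fixed by all $\bar g_i$ with $i\ne j$. Passing to a multiple, we may assume $\tau_{y_j}\in H$.

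The element $\tau_{y_j}$ commutes with its conjugates and with all $g_i$, $i\ne j$. Applying Lemma \ref{Lem:cent} (b), after renumbering, to the coordinates of the homomorphism $x\mapsto v$, we get $y_j\in\RR^2\oplus0$. If $\bar g_1$ is trivial on this plane, then $y_1$ is fixed by all $\bar g_i$. Otherwise $y_2$ and $y_3$, being fixed by $\bar g_1$, are proportional, and so $y_2$ is fixed by all $\bar g_i$. In both cases, the centralizer of $\{g_1,\ldots,g_n\}$ in $H$ is infinite, contrary to Lemma \ref{Lem:cent} (a).
\end{proof}

\paragraph{4.2. Arrangements of lines.}
From now on, $n=\lceil k/2\rceil+2$. Thus $n\ge4$ and $k\le2n-4$. Our witnesses will act on each plane $\RR^2\times\{v\}$ as hyperbolic affine maps, and we will need to control the concurrences of their stable and unstable lines. Call a family of lines in $\RR^2$ \emph{degenerate} if some set of at most two points meets all of them.

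\begin{lem}\label{Lem:lines}
Let $S_1,\ldots,S_n,U_1,\ldots,U_n$ be a non-degenerate family of lines in $\RR^2$ with pairwise distinct directions. There exist $\theta_1,\ldots,\theta_n\in[0,1]$ such that
\begin{equation}\label{Eq:lines}
\frac1{n-1}\sum_{i:\,X\in S_i}(1-\theta_i)+\sum_{i:\,X\in U_i}\theta_i\ \le\ 1-\frac1{50n}\qquad\forall\,X\in\RR^2.
\end{equation}
\end{lem}

\begin{proof}
Denote the left side by $L(X)$. All $\theta_i$ not specified below are $0$. If no point lies on $n-1$ or more of the lines $S_i$, then $L\le(n-2)/(n-1)$.

Suppose that a point $Q$ lies on exactly $n-1$ of them, say on $S_1,\ldots,S_{n-1}$. One of $U_1,\ldots,U_{n-1}$ misses $Q$, since otherwise $Q$ and $S_n\cap U_n$ would meet all the lines. Say $Q\notin U_1$, and let $\theta_1=1/4$. Then $L(Q)=1-\frac1{4(n-1)}$. Any $X\ne Q$ lies on at most two of the $S_i$, so $L(X)\le2/3+1/4=11/12$.

Finally, suppose that $Q$ lies on all $S_i$. By non-degeneracy, the lines $U_i$ that miss $Q$ have no common point. Hence three of them, say $U_1,U_2,U_3$, form a triangle. The line $S_4$ contains at most one of its vertices, so we can permute the indices $1,2,3$ to ensure that $S_4$ misses the two vertices on $U_3$. Let $\theta_1=\theta_2=0.3$ and $\theta_3=0.42$. Then $L(Q)=1-\frac{0.02}{n-1}$.

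Any $X\ne Q$ lies on at most one $S_i$. If $X$ is not one of the two vertices on $U_3$, then $L(X)\le1/3+0.6$. If it is, the first term of $L(X)$ is at most $1/4$ for $n\ge5$ and at most $0.7/3$ for $n=4$. Thus $L(X)\le0.25+0.72=0.97$. All these bounds imply (\ref{Eq:lines}).
\end{proof}

For $1\le i\le n$, let
$$
M_i=\begin{pmatrix}1&i\\0&1\end{pmatrix}\begin{pmatrix}2&1\\1&1\end{pmatrix}\begin{pmatrix}1&-i\\0&1\end{pmatrix}.
$$
These matrices have eigenvalues $\mu^{\pm1}$, where $\mu=(3+\sqrt5)/2$. Their $2n$ eigenlines, spanned by the vectors $(i+\frac{1\pm\sqrt5}2,1)$, are pairwise distinct. Given $2\times k$ matrices $T_1,\ldots,T_n$ and $v\in\RR^k$, let $S_i(v)$ and $U_i(v)$ be the lines through $T_iv$ parallel to the contracting and the expanding eigenline of $M_i$, respectively. Denote this indexed family of $2n$ lines by $\mathcal L(v)$.

\begin{lem}\label{Lem:gen}
There are integer matrices $T_1,\ldots,T_n$ such that $\mathcal L(v)$ is non-degenerate for every $v\in\RR^k\setminus\{0\}$.
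\end{lem}

\begin{proof}
Suppose that each line of $\mathcal L(v)$ passes through one of two points $X,X'$. Once we specify which line passes through which point, $(T_1v,\ldots,T_nv)\in\RR^{2n}$ is a linear function of $(X,X')\in\RR^4$. Hence degeneracy forces this vector into one of finitely many fixed subspaces $W\le\RR^{2n}$ of dimension at most $4$. Since $k\le2n-4$, the linear maps $\RR^k\to\RR^{2n}$ that induce an injection into $\RR^{2n}/W$ form a non-empty Zariski open set. The intersection of these finitely many sets contains an integer matrix.
\end{proof}

\paragraph{4.3. The upper bound.}
Let $\mathbb P$ be the projective space of $\RR^{k+2}$, on which $x\in G_k$ acts by $\bar x$. We first solve (\ref{Eq:crit}) on $\mathbb P$, and then pull the solution back to $\Delta$.

\begin{prop}\label{Prop:proj}
There exist $g_1,\ldots,g_n\in H$, $t\in(1,2)$, and Borel functions $f_i\colon\mathbb P\to[0,1]$ satisfying (\ref{Eq:crit}), with the supremum taken over $\omega\in\mathbb P$.
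\end{prop}

\begin{proof}
Fix $T_i$ as in Lemma \ref{Lem:gen}, and fix $t\in(1,2)$ so close to $1$ that
$$
\kappa=\frac{n-1}{n-t}\Big(1-\frac1{50n}\Big)<1.
$$
Let $\Sigma$ be the unit sphere of $\RR^k$, and let $C>0$ bound the Euclidean norms $|T_iv|$ for $v\in\Sigma$. Choose $\delta\in(0,1)$ so that no unit vector is within $2\delta$ of two of the $2n$ eigenlines, and put $R=C/\delta$. Each line of $\mathcal L(v)$ is within $C=\delta R$ of the parallel eigenline. Therefore, for $v\in\Sigma$, we have:

\smallskip
($*$) \emph{A point $w\in\RR^2$ with $|w|>R$ is within $\delta|w|$ of at most one line of $\mathcal L(v)$.}
\smallskip

We also need $\eta>0$ and a Borel map $v\mapsto v^*$ from $\Sigma$ to a finite subset of $\Sigma$ with the following property.

\smallskip
($**$) \emph{If some lines of $\mathcal L(v)$ all pass within $\eta$ of a point $w$ with $|w|\le R$, then the corresponding lines of $\mathcal L(v^*)$ have a common point.}
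\smallskip

To obtain them, fix $v_0\in\Sigma$. For each subfamily of $\mathcal L(v_0)$ without a common point, the maximal distance from $w$ to its members is a positive continuous function on the disc $|w|\le R$. By compactness, these finitely many functions exceed some $\eta(v_0)>0$, and this persists for all $v$ in an open neighborhood of $v_0$. Cover $\Sigma$ by finitely many such neighborhoods. Let $\eta$ be the least of their constants, and let $v^*$ be the base point $v_0$ of the first neighborhood containing $v$. Let $\theta_i(v)$ be the numbers provided by Lemma \ref{Lem:lines} for $\mathcal L(v^*)$.

Let $h_i\in G_k$ have blocks $M=M_i$, $T=(I_2-M_i)T_i$, $w=0$, $v=0$. Set $g_i=h_i^N$, where $N\ge1$ is chosen so that all $g_i$ belong to $H$, $2\mu^{-N}\le\delta$, and $2R\mu^{-N}\le\eta$. The element $g_i$ preserves each plane $\RR^2\times\{v\}$. Suppressing $v$ on the left, we write its action there as
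$$
g_iw=M_i^N(w-T_iv)+T_iv.
$$
The map $g_i$ multiplies the distance to $S_i(v)$ by $\mu^N$, and $g_i^{-1}$ does the same for $U_i(v)$. For $v\in\Sigma$, this gives
\begin{equation}\label{Eq:hyp}
\dist(w,S_i(v))\le\mu^{-N}(|g_iw|+C),\qquad\dist(w,U_i(v))\le\mu^{-N}(|g_i^{-1}w|+C).
\end{equation}

A line in $\RR^{k+2}$ not contained in $\RR^2\oplus0$ is spanned by a unique vector $(w,v)$ such that $v\in\Sigma$ and the first non-zero coordinate of $v$ is positive. This normalization is preserved by $G_k$. On such lines, define
$$
f_i(w,v)=\begin{cases}
1-\theta_i(v),&\text{if }\max\{|w|,|g_iw|\}\le R,\\
1,&\text{if }\max\{|w|,|g_iw|\}>R\text{ and }|g_iw|\le|w|,\\
0,&\text{otherwise.}
\end{cases}
$$
Fix $(w,v)$, and write $a_i=f_i(w,v)$, $b_i=1-f_i(g_i^{-1}w,v)$, and $r=\max\{|w|,R\}$. We have to bound $\sum_i\big(\frac{a_i}{n-t}+\frac{b_i}t\big)$. If $a_i>0$, then $|g_iw|\le r$; if $b_i>0$, then $|g_i^{-1}w|\le r$. Since $C\le r$, (\ref{Eq:hyp}) yields
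$$
a_i>0\ \Longrightarrow\ \dist(w,S_i(v))\le2r\mu^{-N},\qquad b_i>0\ \Longrightarrow\ \dist(w,U_i(v))\le2r\mu^{-N}.
$$

If $|w|>R$, then $2r\mu^{-N}\le\delta|w|$. By ($*$), at most one of the $2n$ numbers $a_i,b_i$ is non-zero. As $n-t>t$, the sum is at most $1/t$.

If $|w|\le R$, then $2r\mu^{-N}\le\eta$, each non-zero $a_i$ equals $1-\theta_i(v)$, and each non-zero $b_i$ equals $\theta_i(v)$. By ($**$), some point $X$ lies on all $S_i(v^*)$ with $a_i>0$ and on all $U_i(v^*)$ with $b_i>0$. By (\ref{Eq:lines}), the sum is at most $\kappa$.

It remains to consider lines spanned by vectors $(w,0)$. Here we let $f_i=1$ if $|M_i^Nw|\le|w|$, and $f_i=0$ otherwise. Define $a_i,b_i$ as before. If $a_i>0$ (respectively, $b_i>0$), then $w$ is within $\mu^{-N}|w|\le\delta|w|$ of the contracting (respectively, expanding) eigenline of $M_i$. Again at most one term is non-zero. Thus the supremum in (\ref{Eq:crit}) is at most $\max\{1/t,\kappa\}<1$.
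\end{proof}

The last ingredient uses limits of normalized matrices, a classical tool going back to Furstenberg; compare the treatment of linear groups in \cite{BIP}.

\begin{lem}\label{Lem:sigma}
Let $\Delta=\beta G_k\setminus G_k$. There is a Borel map $\sigma\colon\Delta\to\mathbb P$ such that $\sigma(g\omega s)=g\sigma(\omega)$ for all $g,s\in G_k$ and $\omega\in\Delta$.
\end{lem}

\begin{proof}
The matrix $\zeta(\omega)=\lim_{x\to\omega}x/\|x\|$ is non-zero and depends continuously on $\omega$. Moreover, $\zeta(g\omega s)$ is a positive multiple of $g\zeta(\omega)s$. Since $\|x\|\to\infty$, the last row of $\zeta(\omega)$ vanishes, so its columns lie in $\RR^{k+2}$. Let $\sigma(\omega)$ be the line spanned by the first non-zero column. This map is Borel and left-equivariant.

The first two columns of $\zeta(\omega)$ lie in $\RR^2\oplus0$, and they are linearly dependent because $\det M/\|x\|^2\to0$. Right multiplication by $s\in G_k$ preserves the span of these two columns, and adds to each later column a linear combination of the preceding ones. Hence it does not change $\sigma(\omega)$.
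\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Gk}]
Let $g_i$, $f_i$, and $t$ be as in Proposition \ref{Prop:proj}. By Lemma \ref{Lem:sigma}, the functions $f_i\circ\sigma$ satisfy the assumptions of Proposition \ref{Prop:crit}. Hence $g_1,\ldots,g_n$ witness $\PP(n)$ in $G_k$. Since all $g_i$ belong to $H$, intersecting the admissible pairs with $H$ shows that $H$ satisfies $\PP(n)$ as well. By Proposition \ref{Prop:low}, the PP-complexity of $H$ is exactly $n=\lceil k/2\rceil+2$.
\end{proof}

\end{document}
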